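\documentclass[aps,prd,amsmath,amssymb,nofootinbib,10pt]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\rd}{\rho_{\rm d}}
\newcommand{\md}{m_{\rm d}}

\begin{document}

\title{Radially Stable Neutron Stars Inside Black Holes Without a Cauchy Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan and Wang recently found numerically that an Einasto halo with radial pressure $-\rd$ can hide a static neutron star inside a black hole. Their halos are denser than nuclear matter, their stars lie beyond a Cauchy horizon, and stability was left open. We treat the same model analytically for a general barotropic equation of state. A halo with central density $\rho_0$, scale $h$ and index $n$ can hide a static star only if $8\pi\rho_0h^2>(e/2n)^{2n}$. This bound is sharp: above it, any given neutron star can be hidden with arbitrarily small deformation and at arbitrarily low halo density. If the halo alone has no horizon, our construction adds one or two thin layers of the same baryonic fluid and gives a globally hyperbolic black hole with no inner horizon. Above a second explicit threshold, less than one percent higher for $n=1$, a stable star yields a configuration all of whose radial modes are stable. We also prove a turning-point criterion which, applied to the published numerical data, shows that the original $n=1$ solutions are radially unstable.
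\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Dark matter is known only through its gravity, so it is natural to ask what it can do where gravity is strong. Neutron stars are a convenient setting for this question. Their equilibria follow from the Tolman--Oppenheimer--Volkoff (TOV) equations~\cite{TOV}, their radial stability from Chandrasekhar's pulsation theory~\cite{Chandra}, and a dark component can be added to both.

Konoplya and Zhidenko~\cite{KZ} showed that a halo with the Einasto profile~\cite{Einasto} and radial pressure $-\rd$ can source a regular black hole. Tan and Wang~\cite{TW} placed a neutron star in this halo. For two equations of state they found numerically a window of parameters in which two horizons form outside the static star. They pointed out that the halo densities, of order $10^{18}\,{\rm kg/m^3}$, are unrealistically high, and they left radial stability open. There is a third difficulty. The star lies beyond the inner horizon, which is a Cauchy horizon. Its history is therefore not determined by initial data for the exterior universe, and such horizons are prone to mass inflation~\cite{PI}.

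Static matter behind horizons has appeared in other models. Fluid cores inside inner horizons occur in modified gravity~\cite{ACV}, dust shells and their stability have been studied in charged regular black holes~\cite{UYF}, and neutron stars at the verge of horizon formation occur in nonlinear electrodynamics~\cite{Frozen}. Two earlier ideas are especially relevant here. Katz and Lynden-Bell~\cite{KLB} placed a static shell behind the Einstein--Rosen bridge of the Kruskal spacetime, where it has to be held by tension; Lemos and Luz~\cite{LL} classified the charged analogues. B\"ohmer and Fodor~\cite{BF} showed that, with a positive cosmological constant, the area radius can pass through a maximum inside an ordinary fluid, so that the TOV coordinate fails although the solution continues. Their spacetimes are not asymptotically flat.

In this paper we combine these two ideas in the model of Ref.~\cite{TW} and address all three difficulties. The halo acts as a cosmological constant of finite range. It allows a layer of ordinary fluid, with positive pressure, to contain a maximal sphere, beyond which space narrows to a bridge and then opens into a flat end. Any neutron star can rest at the center. We determine the exact range of halo compactness in which this is possible, and we prove radial stability in an explicit subrange. The stability proof needs a new argument, because the pulsation equation is not a definite Sturm--Liouville problem when the fluid contains a maximal sphere.

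Sec.~\ref{sec:framework} sets out the model and the equilibrium and pulsation equations. Sec.~\ref{sec:results} states and proves the results. Sec.~\ref{sec:discussion} summarizes them and describes their limits. We use units with $G=c=1$.

\section{Framework}
\label{sec:framework}

\subsection{The Model}

We consider general relativity in spherical symmetry with two separately conserved sources. The halo has
\begin{equation}
\rd=\rho_0\,e^{-(r/h)^{1/n}},\qquad p_{r{\rm (d)}}=-\rd,\qquad
p_{\perp{\rm (d)}}=-\rd+\frac{\rd}{2n}\ln\frac{\rho_0}{\rd},
\label{halo}
\end{equation}
where $r$ is the area radius and $n>0$. The last expression is the transverse pressure of Refs.~\cite{KZ,TW}, written as a function of density. In time-dependent situations we keep the two pressure laws in Eq.~(\ref{halo}). Conservation then reads $d\rd=-2(\rd+p_{\perp{\rm (d)}})\,dr/r$, so $r^{-1}[\ln(\rho_0/\rd)]^n$ is constant in space and time. Thus $\rd$ remains the same function of $r$ however the baryons move. This is the Birkhoff property familiar for vacuum-like matter~\cite{Birkhoff}.

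The baryons form a perfect fluid with the same equation of state in equilibrium and in motion. We assume that $\rho(p)$ is positive and $C^1$ on an interval $0<p<p_{\max}$, that $\rho_p=d\rho/dp>0$, and that
\begin{equation}
p\,\rho_p\le\theta\rho\quad\text{for small $p$, with some }\theta\in(0,1).
\label{eos}
\end{equation}
This allows any polytropic exponent greater than one at low pressure, as well as a nonzero surface density. Equation~(\ref{eos}) gives $\rho\ge{\rm const}\times p^\theta$ for small $p$, so $H(p)=\int_0^p dp/(\rho+p)$ is finite.

We introduce
\begin{equation}
\kappa=8\pi\rho_0h^2,\quad Q=8\pi r^2\rd,\quad \md=\frac12\int_0^rQ\,dr,\quad
\mu=\frac r2-\md,\quad f_M=\frac{2(\mu-M)}{r}.
\end{equation}
Subscripts $r$ and $w$ will denote derivatives. We have $\mu_r=(1-Q)/2$ and $r\,\partial_rf_M=1-Q-f_M$.

With $x=(r/h)^{1/n}$, the function $Q=\kappa x^{2n}e^{-x}$ has a single maximum, at $x=2n$. The maximum exceeds one exactly when $\kappa$ exceeds
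\begin{equation}
\kappa_c=(e/2n)^{2n}.
\end{equation}
In that case $Q=1$ at two radii $r_1<r_2$. The function $\mu$ increases from zero up to $r_1$, decreases to $\mu_2=\mu(r_2)$, and then increases without bound. The value $x_2>2n$ of $x$ at $r_2$ is fixed by $\kappa=K(x_2)$, where $K(x)=e^xx^{-2n}$ is increasing for $x>2n$. Moreover,
\begin{equation}
-r_2Q_r(r_2)=\frac{x_2}{n}-2,\qquad \frac{2\mu_2}{r_2}=1-F(x_2),\qquad
F(x)=\int_0^1t^2e^{x(1-t^{1/n})}dt.
\label{F}
\end{equation}
The function $F$ increases to infinity, and $F(2n)<1$ because the integrand is then below one. Hence there are unique numbers $2n<x_s<x_e$ with
\begin{equation}
1-F(x_s)=2\left(\frac{x_s}{n}-2\right),\qquad F(x_e)=1.
\label{xs}
\end{equation}
We set $\kappa_s=K(x_s)$ and $\kappa_e=K(x_e)$, so that $\kappa_c<\kappa_s<\kappa_e$. The inequality $\mu_2>0$ holds exactly when $\kappa<\kappa_e$, and it means that the halo alone has no horizon. For $n=1$ one has $F=2(e^x-1-x-x^2/2)/x^3$, which gives
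\begin{equation}
\kappa_c\simeq1.847,\qquad\kappa_s\simeq1.862,\qquad\kappa_e\simeq2.575 .
\end{equation}

\subsection{Modified Tolman--Oppenheimer--Volkoff Equations in Proper Distance}

Since $r$ need not be monotonic, we write the static metric as
\begin{equation}
ds^2=-N(\ell)^2dt^2+d\ell^2+r(\ell)^2d\Omega^2 .
\end{equation}
A prime denotes $d/d\ell$, and we define
\begin{equation}
u=r',\qquad y=N'/N,\qquad w=u/N,\qquad \chi=u+ry .
\end{equation}
The Einstein and Euler equations are
\begin{align}
u'&=uy-4\pi r(\rho+p),\label{E1}\\
y'&=-y^2-\frac{2uy}{r}+4\pi(\rho+3p)-\frac{Q_r}{2r},\label{E2}\\
H'&=-y,\label{E3}\\
2ruy&=1-u^2-Q+8\pi r^2p,\label{E4}
\end{align}
where Eq.~(\ref{E3}) applies inside the fluid. Differentiation shows that the first three equations preserve the constraint~(\ref{E4}). We shall use the consequences
\begin{align}
w'&=-4\pi r(\rho+p)/N,\label{w}\\
\chi'&=-ry^2+8\pi rp-Q_r/2,\qquad r^2y^2+8\pi r^2p=\chi^2+Q-1.\label{chi}
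\end{align}
Thus $w$ decreases strictly in the fluid and is constant elsewhere. The density $\rho$ does not appear in Eq.~(\ref{chi}).

The baryonic mass function $m$ is defined by $u^2=1-2(m+\md)/r$ and obeys $m'=4\pi r^2\rho u$. Where $u>0$, these equations are equivalent to those of Ref.~\cite{TW}. In a region with no baryons and $u\ne0$, $m$ equals a constant $M$, and after a rescaling of $t$
\begin{equation}
ds^2=-f_M\,dt^2+f_M^{-1}dr^2+r^2d\Omega^2 .
\label{ext}
\end{equation}

By a \emph{configuration} we mean a solution with a regular center in which the baryons fill a central ball and finitely many (possibly no) separate concentric layers. Up to the outermost surface we require $N>0$, and $r>0$ away from the center. On each surface we require $p=0$, $y\neq0$, and continuity of $r,u,N,y$, so there are no distributional sources. We write $R$, $u_R$ and $M$ for the values of $r$, $u$ and $m$ on the outermost surface.

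If $u_R=0$, then $r$ stays constant outside and there is no flat end; we discard this case. Otherwise the solution is continued by the maximal extension of Eq.~(\ref{ext}). The configuration is \emph{hidden} if one meets a zero of $f_M$ on moving outward from its surface. It has \emph{no inner horizon} if $f_M$ has only one zero and that zero is simple.

\subsection{Pulsation Equations}

In comoving coordinates let $e^\beta$ be the radial scale factor, $\partial_\tau=N^{-1}\partial_t$ and $U=\partial_\tau r$. A prime still denotes the proper radial derivative. The halo carries no energy flux in any radial frame, so the Misner--Sharp equations~\cite{MS} become
\begin{equation}
\partial_\tau m=-4\pi r^2pU,\qquad \partial_\tau u=yU,\qquad
\partial_\tau U=uy-\frac{m+\md}{r^2}-4\pi r(p-\rd),
\label{MS}
\end{equation}
with $u^2=1+U^2-2(m+\md)/r$ and $y=-p'/(\rho+p)$. The baryon number density $\nu$ obeys $d\nu/\nu=d\rho/(\rho+p)$, and $\nu r^2e^\beta$ is independent of time.

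Let $\Delta$ denote a Lagrangian perturbation proportional to $e^{-i\omega t}$. As usual, the conserved masses and baryon numbers are held fixed. Put
\begin{equation}
\lambda=\omega^2,\qquad \xi=\Delta r,\qquad \zeta=r^2\xi/N,\qquad P=N\Delta p .
\end{equation}
The first two of Eqs.~(\ref{MS}), baryon conservation and the Euler equation give, respectively,
\begin{equation}
\Delta m=-4\pi r^2p\,\xi,\quad \Delta u=y\xi,\quad
\Delta\beta=-\frac{2\xi}{r}-\frac{\rho_p\Delta p}{\rho+p},\quad
\Delta y=\frac{2y\xi}{r}-\frac{P'}{N(\rho+p)} .
\label{lin}
\end{equation}
We insert these in the identity $\Delta u=\xi'-u\Delta\beta$ and in the last of Eqs.~(\ref{MS}), and obtain
\begin{equation}
\zeta'=-\frac{r^2\rho_p\,wP}{N(\rho+p)},\qquad
wP'-w'P=\frac{\rho+p}{N^2}(\lambda+v)\,\xi ,
\end{equation}
where
\begin{equation}
\frac{v}{N^2}=y^2+\frac{2uy}{r}+\frac{1-u^2}{r^2}+4\pi r\,\partial_r\rd=\frac{W-2u^2}{r^2},
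\qquad W=\chi^2+1-Q+\frac{rQ_r}{2}.
\label{v}
\end{equation}
We have not divided by $u$. By Eq.~(\ref{w}), $w$ is a coordinate on each fluid body, and in this coordinate
\begin{equation}
\zeta_w=jwP,\qquad P-wP_w=k(\lambda+v)\zeta,\qquad
j=\frac{r\rho_p}{4\pi(\rho+p)^2},\qquad k=\frac1{4\pi r^3}.
\label{puls}
\end{equation}

A \emph{radial mode} is a nonzero solution that is $C^1$ inside the fluid, has bounded $\xi$ and $P$, and satisfies $\xi=O(r)$ at the center and $P=0$ on the surfaces. (A kink in $P$ would be a kink in the lapse, and hence a distributional source.) Since $m$ is constant in time on each surface, the gaps keep the metric~(\ref{ext}), and different fluid bodies oscillate independently. A configuration is \emph{radially stable} if every mode of every body has real $\lambda>0$.

For a central star with $w>0$, integration by parts shows that a mode has $\lambda=\mathcal R[\zeta]$, where
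\begin{equation}
\mathcal R[\zeta]=\frac{E[\zeta]}{\int k|\zeta|^2w^{-2}dw},\qquad
E[\zeta]=\int\left(\frac{|\zeta_w|^2}{j}-kv|\zeta|^2\right)\frac{dw}{w^2}.
\label{Ray}
\end{equation}
Integrals over $w$ run in the direction of increasing $w$. Trial functions are bounded, are $O(r^3)$ at the center and have finite $E$. Without the halo this is Chandrasekhar's variational principle~\cite{Chandra}. As in that theory, we call the star \emph{strictly stable} if $\inf\mathcal R>0$ and \emph{radially unstable} if $\inf\mathcal R<0$.

\section{Analytical Results}
\label{sec:results}

\begin{theorem}
\label{main}
Fix $n>0$ and an equation of state as above. Let $\mathcal S$ be any ordinary TOV star of finite radius with this equation of state.
\begin{enumerate}
\item[(i)] If $\kappa\le\kappa_c$, no configuration is hidden. If $\kappa\ge\kappa_e$, every hidden configuration has an inner or degenerate horizon.
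\item[(ii)] For each $\kappa>\kappa_c$ and all sufficiently small $\rho_0$, there is a hidden configuration whose central star tends to $\mathcal S$ as $\rho_0\to0$. For $\kappa\ge\kappa_e$ its baryons consist of the star alone. For $\kappa_c<\kappa<\kappa_e$ it also has one or two layers, and its spacetime is an asymptotically flat, globally hyperbolic black hole with no inner horizon.
\item[(iii)] If $\kappa>\kappa_s$ and $\mathcal S$ is strictly stable, the configuration in (ii) is radially stable for all sufficiently small $\rho_0$.
\end{enumerate}
\end{theorem}

At fixed $\kappa$, the limit $\rho_0\to0$ means $h\to\infty$. We first construct the star and the layers in this limit. We then prove (i) and (ii), and afterwards (iii). The last subsection treats the solutions of Ref.~\cite{TW}.

\subsection{Stars and Baryonic Layers in a Dilute Halo}

\begin{lemma}
\label{star}
For small $\rho_0$, the solution with the central pressure of $\mathcal S$ is a star of finite radius with $u>0$. Its radius, mass and profiles tend to those of $\mathcal S$ as $\rho_0\to0$. If $\mathcal S$ is strictly stable, so is this star for small $\rho_0$.
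\end{lemma}

\pf With $r$ as coordinate, the equations are
\begin{equation}
H_r=-r\Psi,\qquad
\Psi=\frac{(m+\md)/r^3+4\pi(p-\rd)}{1-2(m+\md)/r},\qquad
\frac{m}{r^3}=4\pi\int_0^1\rho\big(H(tr)\big)\,t^2dt .
\label{Psi}
\end{equation}
On $\mathcal S$, the numerator and denominator of $\Psi$ are bounded and bounded away from zero. The halo terms $\rd$, $\md/r^3$ and $r\partial_r\rd$ are $O(\rho_0)$, uniformly in $r$ and $h$.

Let $R_0$ be the radius of $\mathcal S$. On $[0,R_0-\eta]$ the values of $H$ stay in a range where $\rho(H)$ is Lipschitz, so Gronwall's inequality gives uniform convergence of $H$ and $m/r^3$. Beyond $R_0-\eta$, the density is bounded and $-H_r$ is bounded below by a positive constant. The surface is therefore reached within a distance $O(\eta)$, over which $m$ and $\Psi$ change by $O(\eta)$. Since $\eta$ is arbitrary, $r$, $m/r^3$, $u$ and $\Psi$ converge uniformly as functions of $H$ on the whole star. From $d(r^2)/dH=-2/\Psi$, the ratio of $r(H)$ to its value on $\mathcal S$ also tends uniformly to one.

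Now normalize $N=e^{-H}$ and use $H$ as the variable in Eq.~(\ref{Ray}), with $dw/dH=4\pi(\rho+p)/(Nu\Psi)$. The coefficient of $|d\zeta/dH|^2$ and the weight in the denominator differ from those of $\mathcal S$ by factors tending uniformly to one. By the first form in Eq.~(\ref{v}), with $y=ur\Psi$, the function $v$ is bounded and converges uniformly. Hence $\mathcal R\ge[1-o(1)]\mathcal R_{\mathcal S}-o(1)$, uniformly over trial functions. \epf

Far from the star the halo repels static matter, since $\partial_rf_M<0$ there. A layer can balance this repulsion with its own weight. To describe it we measure lengths in units of $h$, and densities and pressures in units of $h^{-2}$. Then $Q(r)$ is a fixed function. For bounded rescaled pressure and large $h$, Eq.~(\ref{eos}) gives
\begin{equation}
\rho\ge\frac{p^\theta}{\epsilon},\qquad H=O(\epsilon),\qquad
\epsilon={\rm const}\times h^{-2(1-\theta)}\to0 .
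\label{eps}
\end{equation}

\begin{lemma}
\label{layer}
Suppose that $f_M(s)>0$ and $\partial_rf_M(s)<0$, and put
\begin{equation}
a=\sqrt{f_M(s)},\qquad b=\frac{Q(s)-1}{a},\qquad
\gamma=\frac{a+b}{2s}=-\frac{\partial_rf_M(s)}{2a}>0 .
\end{equation}
For small $\epsilon$, a gap with mass $M$ and $u>0$ can be continued at $r=s$ by a fluid layer of thickness $O(\epsilon)$. On its outer surface
\begin{equation}
u=-b+O(\epsilon),\qquad y=\gamma+O(\epsilon),\qquad m=M^+(s)+O(\epsilon),\qquad
M^+(s)=\mu(s)-\frac{sb^2}{2}.
\label{out}
\end{equation}
Normalize $N=e^{-H}$ in the layer. Then $w$ ranges over $[w_-,w_+]$, with $w_+=a$ and $w_-=-b+O(\epsilon)$, and
\begin{equation}
p\ge C^{-1}d(w),\qquad d(w)=\min(w_+-w,\,w-w_-).
\label{plow}
\end{equation}
The constants, here and below, are independent of $\epsilon$ and locally uniform in $(M,s)$.
\end{lemma}

\pf We start Eqs.~(\ref{E1})--(\ref{E3}) at $\ell=0$ with $(r,u,y,H)=(s,a,-\gamma,0)$. These data satisfy Eq.~(\ref{E4}), and $\chi$ starts at $\chi_0=(a-b)/2$. Peano's theorem gives a local solution, which enters $H>0$ because $H'=\gamma$.

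As long as $r$ and $\chi$ stay near their initial values and $p\ge0$, the second of Eqs.~(\ref{chi}) bounds $y$ and $p$. It then bounds $r'=\chi-ry$, and the first of Eqs.~(\ref{chi}) bounds $\chi'$. So the solution continues over a length $\ell_0$ independent of $\epsilon$, unless $H$ returns to zero first, and
\begin{equation}
r=s+O(\ell),\qquad\chi=\chi_0+O(\ell),\qquad y^2+8\pi p=\gamma^2+O(\ell).
\label{boot}
\end{equation}
Take $\ell_0$ small. Where $|y|\le\gamma/2$ we then have $p\ge\gamma^2/16\pi$, so $y'\ge1/(C\epsilon)$ by Eqs.~(\ref{E2}) and (\ref{eps}). Thus $y$ crosses this strip at most once, upward, within a length $O(\epsilon)$. Before and after the crossing, $H$ is monotonic with $|H'|\ge\gamma/2$, while $0\le H\le C\epsilon$. Hence $H$ returns to zero within a length $O(\epsilon)$. At that point $y\ge0$, so Eq.~(\ref{boot}) gives $y=\gamma+O(\epsilon)$. Equation~(\ref{out}) follows from $u=\chi-ry$ and $m=\mu-ru^2/2$.

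Finally,
\begin{equation}
p_w=\frac{Ny}{4\pi r}=\frac{\chi_0-w}{4\pi s^2}+O(\epsilon).
\label{pw}
\end{equation}
Integrating from the nearer endpoint, where $p=0$, gives Eq.~(\ref{plow}). \epf

When $Q(s)>1$ we have $b>0$, so $u$ changes sign in the layer. The layer then contains a maximal sphere, and $r$ decreases beyond it.

\subsection{Horizon Formation: Necessary Conditions}

We prove Theorem~\ref{main}(i), which holds at every halo density. Let $\kappa\le\kappa_c$. Then $Q\le1$, with equality at most at one radius, where $Q_r=0$. So $\mu$ is strictly increasing. If $u_R>0$, it follows that $f_M>0$ for all $r\ge R$, and there is no horizon.

Suppose instead that $u_R<0$. The nonincreasing function $w$ vanishes on an interval $[\ell_1,\ell_2]$, possibly a point. There Eq.~(\ref{E4}) gives
\begin{equation}
Q=1+8\pi r^2p .
\label{equator}
\end{equation}
This forces $p=0$ and $Q_r=0$. Since $w$ changes only in the fluid, $\ell_1$ is the outer surface of one body and $\ell_2$ is the inner surface of the next. Hence $N'(\ell_1)>0>N'(\ell_2)$. But Eq.~(\ref{E2}) gives $N''=0$ between them, a contradiction.

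Now let $\kappa\ge\kappa_e$, so that $\mu_2\le0$, and consider a hidden configuration. If $u_R>0$, then $f_M$ is positive at $R$ and at infinity and vanishes in between. It therefore has at least two zeros, counted with multiplicity. If $u_R<0$, Eq.~(\ref{equator}) shows that the maximal sphere has $r\le r_2$, so $R<r_2$. There is a zero $r_0<R$, and $\mu(r_0)=M<\mu(R)$. This requires $r_0<r_1$, so $M>0\ge\mu_2$. Then $f_M(r_2)<0$, and there are further zeros. This proves (i).

For $n=1$ and $h=5$~km, the condition $\kappa>\kappa_c$ requires $\rho_0$ to exceed about $3.96\times10^{18}\,{\rm kg/m^3}$. The horizon reported in Ref.~\cite{TW} at $4.0\times10^{18}\,{\rm kg/m^3}$ thus lies about one percent above a bound that no equation of state can lower.

\subsection{Neutron Stars in Black Holes Without an Inner Horizon}
\label{sec:construct}

We prove Theorem~\ref{main}(ii), starting from the star of Lemma~\ref{star}. In units of $h$, its radius and its positive mass tend to zero. If $\kappa\ge\kappa_e$, then $R<r_1$ and $f_M(r_2)<0$. The star is already hidden behind two horizons, as in Ref.~\cite{TW}.

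Let $\kappa_c<\kappa<\kappa_e$, so that $\mu_2>0$. For $0<M<\mu_2$, the shape of $\mu$ shows that $f_M$ has exactly one zero $r_H$. This zero is simple and lies below $r_1$, and $f_M>0$ for $r>r_H$. In particular, a gap with such a mass and $u>0$ can be continued to any larger radius. Our aim is to reach
\begin{equation}
u_R<0,\qquad 0<M<\mu_2 .
\label{goal}
\end{equation}

For a layer as in Lemma~\ref{layer}, define
\begin{equation}
\Omega^2(s)=-\frac{Q_r(s)}{2s}-\gamma^2 .
\label{Omega}
\end{equation}
Suppose that the inner mass $M\ge0$ satisfies
\begin{equation}
0<f_M(r_2)<-2r_2Q_r(r_2).
\label{cond}
\end{equation}
At $s=r_2$ we have $b=0$ and $\gamma=a/2r_2>0$, so Lemma~\ref{layer} applies near $r_2$. The second inequality in Eq.~(\ref{cond}) says that $\Omega^2(r_2)>0$. Using $\mu_{rr}=-Q_r/2$, we expand Eq.~(\ref{out}):
\begin{equation}
M^+(s)=\mu_2-\left[\frac{|Q_r|\,r_2^2\,\Omega^2}{a^2}\right]_{s=r_2}(s-r_2)^2+O(|s-r_2|^3).
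\end{equation}
Fix $s$ slightly below $r_2$. Then
\begin{equation}
b>0,\qquad\Omega^2(s)>0,\qquad 0<M^+(s)<\mu_2 .
\label{choice}
\end{equation}
These inequalities are strict, so they survive small changes of the inner mass. For small $\epsilon$, the layer therefore achieves Eq.~(\ref{goal}).

By Eqs.~(\ref{F}) and (\ref{xs}), condition~(\ref{cond}) holds for $M=0$ exactly when $\kappa_s<\kappa<\kappa_e$. In this range the star and one layer suffice.

For $\kappa_c<\kappa\le\kappa_s$ we first add a layer at a radius $s_1<r_1$. On $(0,r_1)$ the function $Q$ increases, so $f_0=1-r^{-1}\int_0^rQ\,dr$ decreases and Lemma~\ref{layer} applies. Here $b<0$, so $u$ stays positive. For zero inner mass, $M^+(s_1)=\mu-s_1^2\mu_r^2/\mu$. This tends to $0$ as $s_1\to0$ and to $\mu(r_1)>\mu_2$ as $s_1\to r_1$. We can therefore choose $s_1$ so that $M^+(s_1)$ lies just below $\mu_2$. That mass satisfies Eq.~(\ref{cond}), and a second layer near $r_2$ achieves Eq.~(\ref{goal}).

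It remains to describe the spacetime. Let $g_H=\partial_rf_M(r_H)/2$, and let $\Phi(r)$ be a smooth increasing solution of $f_M\Phi_r=2g_H\Phi$. It has a simple zero at $r_H$, tends to infinity with $r$, and tends to a finite value $-\Phi_0<0$ as $r\to0$. The Kruskal extension of Eq.~(\ref{ext}) is
\begin{equation}
ds^2=\frac{f_M}{g_H^2\Phi}\,(-dT^2+dX^2)+r^2d\Omega^2,\qquad X^2-T^2=\Phi(r).
\end{equation}
Because $u_R<0$, we identify the outermost surface with the hyperbola $r=R$ in the left wedge $X<-|T|$. We discard everything to its left and attach the static configuration there. The optical depth $\int d\ell/N$ of the configuration is finite. So $T$ and $X$ extend as conformal coordinates up to the center, which is another hyperbola, $X^2-T^2=\Phi_c$. The full spacetime corresponds to the domain
\begin{equation}
T^2-X^2<\Phi_0,\qquad X\ge-\sqrt{T^2+\Phi_c}.
\end{equation}

A causal curve directed from any point toward $T=0$ stays in a compact part of this domain until it arrives there. Hence $T=0$ is a Cauchy surface. It has topology $\mathbb R^3$ and one flat end, with ADM mass $M+\md(\infty)$. Along it $r$ grows from zero to a maximum in the outer layer, falls to $r_H$, and then grows to infinity.

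The past of future null infinity is $T<X$. The left wedge is disjoint from this set, so the entire infinite history of the star lies inside the black hole. The spacetime is static and spatially compact between the center and $r=R$, and Kruskal-like elsewhere. As in the Schwarzschild case, an incomplete timelike geodesic must therefore reach $T^2-X^2=\Phi_0$, where the Kretschmann scalar diverges like $48M^2/r^6$. There is no Cauchy horizon across which the spacetime could be regularly extended. This proves (ii).

\subsection{Radial Stability}

Lemma~\ref{star} proves Theorem~\ref{main}(iii) for $\kappa\ge\kappa_e$. For $\kappa_s<\kappa<\kappa_e$ we must also treat the single layer, which satisfies Eq.~(\ref{choice}). The variational principle~(\ref{Ray}) does not apply to it, because $w^{-2}$ is not integrable at the maximal sphere. Even the reality of $\lambda$ has to be proved.

\begin{lemma}
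\label{stable}
If $b>0$ and $\Omega^2(s)>0$, then for small $\epsilon$ every radial mode of the layer has real $\lambda>0$.
\end{lemma}

\pf A subscript $0$ now denotes the value at the maximal sphere $w=0$. No constant below depends on $\lambda$.

\textit{Step 1: the coefficients.} Equations~(\ref{eos}), (\ref{w}), (\ref{eps}) and (\ref{plow}) give
\begin{equation}
|d\ell/dw|\le C\epsilon\,d(w)^{-\theta},\qquad 0<j\le C\epsilon\,d(w)^{-1-\theta}.
\label{jb}
\end{equation}
By Eq.~(\ref{v}), $kv=q-2kN^4w^2/r^2$, where $q=kN^2W/r^2$. Equations~(\ref{chi}) give $r\chi'=-W+4\chi u-2u^2$. Together with $ry=\chi-u$, this yields
\begin{equation}
(N^2W)'=N^2u\left[\frac{8\chi^2-4\chi u-2W}{r}+\frac{rQ_{rr}-Q_r}{2}\right].
\end{equation}
Since also $r'=u$, we have $|k'|+|q'|\le C|w|$. Equation~(\ref{jb}) then implies
\begin{equation}
|k-k_0|+|q-q_0|\le C\epsilon w^2 .
\label{kq}
\end{equation}
Put $L=1/w_+-1/w_-=(a+b)/ab+O(\epsilon)$, and define the real numbers
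\begin{equation}
A=k_0L-\int\frac{k-k_0}{w^2}\,dw,\qquad B=-q_0L+\int\frac{kv-q_0}{w^2}\,dw .
\end{equation}
We have $W_0=(a-b)^2/4-ab+sQ_r(s)/2+O(\epsilon)$. With Eq.~(\ref{kq}) it follows that
\begin{equation}
A=k_0L+O(\epsilon),\qquad
B=-k_0L\,\frac{W_0+2ab}{s^2}+O(\epsilon)=k_0L\,\Omega^2+O(\epsilon).
\label{AB}
\end{equation}
So $A$ and $B$ have positive limits as $\epsilon\to0$.

\textit{Step 2: two identities.} Take a mode with any complex $\lambda$, and write $\zeta=\zeta_0+z$. By Eq.~(\ref{puls}), $z=O(w^2)$ near $w=0$, $P_0=(\lambda k_0+q_0)\zeta_0$, and
\begin{equation}
\left(\frac{P-P_0}{w}\right)_w=\frac{P_0-k(\lambda+v)\zeta}{w^2}.
\end{equation}
The function $(P-P_0)/w$ is continuous at $w=0$ because $P$ is $C^1$. Integrating across the layer and using $P(w_\pm)=0$, we obtain
\begin{equation}
\int\frac{k(\lambda+v)z}{w^2}\,dw=(A\lambda-B)\zeta_0 .
\label{I1}
\end{equation}
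The product $P\bar z/w$ vanishes at $w_\pm$ and at $w=0$. Integrating its derivative gives
\begin{equation}
I\equiv\int j|P|^2dw=\int\frac{k(\lambda+v)(\zeta_0+z)\bar z}{w^2}\,dw ,
\label{I2}
\end{equation}
which also shows that $I$ is finite. If $I=0$ and $\zeta_0=0$, then $P$ and $\zeta$ vanish identically, which is excluded for a mode.

The Cauchy--Schwarz inequality, applied to $z=\int_0^wjwP\,dw$ with Eq.~(\ref{jb}), gives $|z|^2\le C\epsilon I|w|^3d(w)^{-\theta}$. As $\theta<1$,
\begin{equation}
\int\frac{|z|^2}{w^2}\,dw\le C\epsilon I,\qquad \int\frac{|z|}{w^2}\,dw\le C\sqrt{\epsilon I}.
\label{Hardy}
\end{equation}

\textit{Step 3: $\lambda$ is real.} We use the standard device of finding a definite member in a pencil of indefinite forms~\cite{Langer}. For the given mode, let
\begin{equation}
J(\sigma)=\int\frac{k(\sigma+v)\left[|z|^2+2\,{\rm Re}(\bar\zeta_0z)\right]}{w^2}\,dw-(A\sigma-B)|\zeta_0|^2 .
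\end{equation}
This is an affine function of $\sigma$ with real coefficients. Adding $\bar\zeta_0$ times Eq.~(\ref{I1}) to Eq.~(\ref{I2}) shows that $J(\lambda)=I$. If $\lambda$ were not real, $J$ would have zero slope and would equal $I$ everywhere. At $\sigma=B/A+1$, Eq.~(\ref{Hardy}) would then give
\begin{equation}
I+A|\zeta_0|^2\le C\epsilon I+C\sqrt{\epsilon I}\,|\zeta_0| .
\end{equation}
For small $\epsilon$ this forces $I=\zeta_0=0$, a contradiction.

\textit{Step 4: $\lambda$ is positive.} Suppose that $\lambda\le0$. We insert the complex conjugate of Eq.~(\ref{I1}) in Eq.~(\ref{I2}):
\begin{equation}
I=\int\frac{k(\lambda+v)|z|^2}{w^2}\,dw+(A\lambda-B)|\zeta_0|^2\le C\epsilon I-B|\zeta_0|^2 .
\end{equation}
Again $I=\zeta_0=0$, a contradiction. \epf

This completes the proof of Theorem~\ref{main}.

The quantity $\Omega$ has a simple meaning, which gives an independent check of Eq.~(\ref{AB}). An Israel dust shell~\cite{Israel} of rest mass $m_*$ between masses $M$ and $M^+$ obeys $U^2+V(r)=0$, with $V=f_M-[(M^+-M)/m_*+m_*/2r]^2$. At an equilibrium $r=s$ one finds $m_*=s(a+b)$ and $V_{rr}/2=-Q_r/2s-\gamma^2=\Omega^2$. So $\Omega$ is the frequency at which such a shell oscillates as a whole. Lemma~\ref{stable} controls this motion together with all the internal modes of the fluid layer.

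\subsection{Mass--Central Pressure Relation}

We finally return to stars without layers, in a halo of any density. The next result extends the classical static stability criterion~\cite{HTWW} to this model. The relevant mass is $M=m(R)$, called $M_{\rm NS}$ in Ref.~\cite{TW}. The pressure need not be monotonic inside the star.

\begin{theorem}
\label{turn}
Fix the halo and the equation of state, and consider a family of stars with $u>0$, labeled by the central pressure $p_c$. A member with $dM/dp_c<0$ is radially unstable.
\end{theorem}

\pf Let $\Delta$ now denote the derivative with respect to $p_c$ at fixed enclosed baryon number $\mathcal A$, and put $Z=\Delta m+4\pi r^2p\xi$. Varying $u^2=1-2(m+\md)/r$ and using Eq.~(\ref{E4}) gives $\Delta u-y\xi=-Z/(ru)$. Varying $dm/d\mathcal A=u\rho/\nu$ and $4\pi r^2dr/d\mathcal A=u/\nu$ gives
\begin{equation}
Z'=4\pi r^2(\rho+p)(\Delta u-y\xi)=Zw'/w .
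\end{equation}
Since $Z$ vanishes at the center, it vanishes everywhere. So Eqs.~(\ref{lin}) hold, and $(\zeta,P)$ solves Eq.~(\ref{puls}) with $\lambda=0$. Near the center $P>0$ and $\zeta<0$.

Near the surface $y>0$, and $r$ and $m$ obey differential equations in $H$ whose right-hand sides are continuous up to $H=0$ and smooth in $(r,m)$. Their derivatives $\dot r$ and $\dot m$ with respect to $p_c$ at fixed $H$ are therefore continuous up to the surface. From $\dot r=\xi-\Delta p\,dr/dp$, $\dot m=\Delta m-\Delta p\,dm/dp$ and $Z=0$, we get
\begin{equation}
\dot m+4\pi r^2p\,\dot r=4\pi r^2u\,\Delta p/y .
\end{equation}
At the surface the left-hand side is $dM/dp_c$, so $P$ has a negative limit there.

Take a trial function equal to $\zeta$ from the center out to a point $w_*$, and constant beyond it. Let $w_R$ be the surface value of $w$. If $\zeta_*<0$ and $P_*<0$, integration by parts gives
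\begin{equation}
E=-\frac{P_*\zeta_*}{w_*}-\zeta_*^2\int_{w_R}^{w_*}\frac{kv}{w^2}\,dw
\le-|\zeta_*|\left[\frac{|P_*|}{w_*}-C|\zeta_*|(w_*-w_R)\right].
\end{equation}
If $\zeta$ has an interior zero, then $P<0$ at the first one, and we take $w_*$ just before it. Otherwise we take $w_*$ close to the surface. There $p$ is comparable to $w-w_R$ by the first equality in Eq.~(\ref{pw}), and $j\le Cp^{-1-\theta}$, so $\zeta=O((w-w_R)^{-\theta})$. In both cases the bracket is positive, and $E<0$. \epf

For $n=1$, $h=5$~km and $\rho_0=4.0\times10^{18}\,{\rm kg/m^3}$, Sec.~III\,C of Ref.~\cite{TW} reports that the minimum of $g_{rr}^{-1}$ increases with the central density. The minimum is negative below $0.71\times10^{18}\,{\rm kg/m^3}$ for BSk19 and below $0.97\times10^{18}\,{\rm kg/m^3}$ for SLy4. A negative minimum is attained outside the star, where $g_{rr}^{-1}=f_M$ decreases strictly with $M$. The reported slope therefore means that $dM/dp_c<0$. Given those numerical data, and for perturbations obeying the equilibrium equation of state, both hidden branches are radially unstable. Theorem~\ref{main} does not rely on these data.

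\section{Summary and Discussion}
\label{sec:discussion}

We have shown that the possibility of hiding a static star in an Einasto halo with $p_{r{\rm (d)}}=-\rd$ is governed by $\kappa=8\pi\rho_0h^2$. The values of $\kappa$ that admit hidden stars are exactly $\kappa>\kappa_c$, and those that admit hidden stars with no inner horizon are exactly $\kappa_c<\kappa<\kappa_e$. Neither range depends on the equation of state. For $\kappa>\kappa_s$, every strictly stable neutron star has a radially stable hidden counterpart.

The halo must be compact, but it need not be dense. For orientation, $\kappa=2$ and $h=10^{10}$~km correspond to $\rho_0\simeq1\,{\rm kg/m^3}$. The pressure in the layers is of order $\rho_0$, so only the low-pressure part of the equation of state enters there. Their rest mass is of order $h$, so they far outweigh the star. Ordinary galactic halos have $Q\sim10^{-6}$ and are excluded by Theorem~\ref{main}(i).

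Removing the inner horizon changes the status of the star. Its whole history is now determined by regular initial data on $\mathbb R^3$. No causal curve joins it to the exterior region in either direction, so matter and radiation falling into the black hole never reach it. The spacetime does contain a spacelike singularity, which the star never meets. Some incompleteness is unavoidable: both sources obey the null energy condition, and by Penrose's theorem~\cite{Penrose} such a spacetime with a trapped surface and a noncompact Cauchy surface is null geodesically incomplete.

The results have several limits. The solutions are eternal and include a white hole region, and we do not claim that they form by collapse. Stability is proved for linear radial modes, with the halo obeying Eq.~(\ref{halo}), and is not established for $\kappa_c<\kappa\le\kappa_s$. For $\kappa\ge\kappa_e$ it concerns the star and does not protect the Cauchy horizon. Thin self-gravitating sheets tend to fragment~\cite{GLB}, so we expect the layers to have nonradial instabilities; a full analysis requires a model of the halo beyond spherical symmetry. It would also be interesting to know whether a single connected star, in a halo of nuclear density, can satisfy Eq.~(\ref{goal}) and be stable.

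\end{document}
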